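\documentclass[a4paper]{amsart}

\usepackage{amsfonts,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\frakq}{\mathfrak{q}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Mat}{\mathrm{M}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}

\title[The Brauer Group of a Singular Ring]{An Auslander--Goldman Theorem for Singular Rings}
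\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

An Azumaya algebra over a regular domain has trivial Brauer class as soon as
it splits over the fraction field. This theorem of Auslander and Goldman
\cite[Theorem~7.2]{AG} reduces many questions about Azumaya algebras over regular rings
to questions about central simple algebras. It breaks down in the presence of
singularities. For instance, Hamilton's quaternions are not split by the normal domain
$\mathbb{R}[x,y,z]/(x^2+y^2+z^2)$, although they are split by its fraction field.
Testing against all local rings does not repair the theorem either,
as Ojanguren showed \cite{Oj}; see also \cite{DF}.

Semilocal rings are the next candidates. In his study of isometries of reduced norm
$-1$, First \cite{Fi1} left open whether a nontrivial Brauer class can be split by
\emph{every} semilocal algebra over the base ring. (He later settled his question on
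isometries in \cite{Fi2}, by a method that does not need the answer.)

We show that this cannot happen over a normal quasi-excellent ring, whatever its
singularities, dimension or characteristic. In fact, a single semilocal ring,
independent of the Brauer class, can take the place of the fraction field.
Throughout, rings other than Azumaya algebras are commutative, and
quasi-excellent rings and schemes are noetherian. They include those essentially
of finite type over a field, over $\mathbb{Z}$, or over a complete noetherian local ring.
For a finite set $\Sigma\subseteq\Spec R$, we write $R_\Sigma$ for the semilocal
ring obtained by inverting the elements that lie in no member of $\Sigma$.
Our main result is:

\begin{thm}\label{TH:main}
Every quasi-excellent ring $R$ has a finite set of primes $\Sigma$ such that the following
hold for every Azumaya $R$-algebra $A$ with $[A\otimes_R R_\Sigma]=0$.
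\begin{enumerate}
\item[(i)] $[A\otimes_R S]=0$ for every semilocal $R$-algebra $S$.
\item[(ii)] If $R$ is normal, then $[A]=0$. That is, $\Br R\to\Br R_\Sigma$ is injective.
\end{enumerate}
\end{thm}

The set $\Sigma$ comes from a finiteness theorem for local Picard groups.
Recall that a homomorphism of noetherian rings is regular if it is flat with
geometrically regular fibers. Call a point $x$ of a noetherian scheme $X$
\emph{good} if, for every regular local homomorphism $\calO_{X,x}\to B$ of noetherian
local rings, all line bundles on the punctured spectrum of $B$ are trivial.
The main case is that of the strict henselization. Regular points are good.

\begin{thm}\label{TH:good}
All but finitely many points of a normal quasi-excellent scheme are good.
\end{thm}

For torsion of invertible order, we also identify the image of the map in
Theorem~\ref{TH:main}(ii). Here ${}_n\Br$ denotes the $n$-torsion subgroup.

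\begin{thm}\label{TH:purity}
Let $R$ be a normal quasi-excellent ring and let $n$ be a positive integer invertible in $R$.
For every sufficiently large finite set $\Sigma\subseteq \Spec R$, depending on $n$,
the residue maps give an exact sequence
\[
0\to {}_n\Br R\to {}_n\Br R_\Sigma\to
\bigoplus_{\operatorname{ht}\frakp=1} H^1(k(\frakp),\mathbb{Z}/n).
\]
\end{thm}

Neither normality nor quasi-excellence can be dropped from Theorem~\ref{TH:main}(ii).
Nontrivial Brauer classes that are split by every semilocal algebra exist over a
non-normal domain of finite type over $\mathbb{C}$ (Example~\ref{EX:non-normal}), and over a
normal noetherian domain of dimension $2$ whose local rings are excellent
(Example~\ref{EX:non-excellent}). The algebras that First asked about therefore exist,
but never over a ring having both properties.

\medskip

The link between generically trivial Brauer classes and divisor classes of strict
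henselizations is due to Grothendieck \cite[\S1]{Gr}, and was used for isolated
singularities in \cite{Ch2,DF}. Our treatment of non-normal rings rests on the
Mayer--Vietoris method of Childs \cite{Ch1} and Knus--Ojanguren \cite{KO}.
The difficulty lies in singular loci of positive dimension, and this is what
Theorem~\ref{TH:good} addresses. Its closest predecessors are the
Ramanujam--Samuel theorem \cite[IV.21.14]{EGA}, which treats singularities that are
constant along a smooth direction, and the work of Boissi\`ere, Gabber and Serman \cite{BGS}
on the Cartier loci of Weil divisors on varieties over algebraically closed fields.
For the Brauer group we need one finite set that serves all \'etale neighborhoods at once.
We obtain it without resolution of singularities, using Gabber's local uniformization.
An analogous injectivity problem in the $K$-theory of singular rings is studied in \cite{KM}.

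\medskip

Our arguments also give a singular form of the Grothendieck--Serre conjecture for
$\mathbf{PGL}_1(A)$ (Theorem~\ref{TH:semilocal}) and, over normal rings, for tori
(Lemma~\ref{LM:divisors}). We have not been able to treat other groups,
in particular orthogonal groups.

\begin{que}
Let $R$ be a normal quasi-excellent ring and let $G$ be a reductive $R$-group scheme.
Is there a finite set $\Sigma\subseteq\Spec R$ such that every $G$-torsor that is trivial over
$R_\Sigma$ is Zariski locally trivial?
\end{que}

\section{Proof of Theorem~\ref{TH:good}}

We shall compare a line bundle with the trivial one, order by order, along a closed subscheme.
The two bundles agree at the generic point of that subscheme.
The following lemma propagates this agreement to the remaining points, under a hypothesis
that concerns only the trivial bundle.

\medskip

Let $B$ be a ring and let $\frakq$ be a prime ideal. By a \emph{filtered complex}
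we mean a complex $C$ of $B$-modules together with subcomplexes
$C=C_0\supseteq C_1\supseteq\cdots$ such that $\frakq C_n\subseteq C_{n+1}$.
Write $\gr^nC=C_n/C_{n+1}$. For $0\le m\le n$, define $B/\frakq$-modules
\begin{align*}
P_{m,n}(C)&=\im\bigl(H^0(C_m/C_{n+1})\to H^0(\gr^mC)\bigr),\\
N_{m,n}(C)&=\im\bigl(\delta:H^0(C_m/C_n)\to H^1(\gr^nC)\bigr),\\
Q_{m,n}(C)&=H^1(\gr^nC)/N_{m,n}(C),
\end{align*}
where $\delta$ is the connecting map. These constructions commute with flat base change.

\begin{lem}\label{LM:rigidity}
Let $C$ and $D$ be filtered complexes and let $\varphi_n:\gr^nC\to\gr^nD$, $n\geq 0$, be
isomorphisms of complexes. Suppose that their localizations at $\frakq$ are induced by an
isomorphism of filtered complexes $C_\frakq\to D_\frakq$, and that every $Q_{m,n}(C)$ is
torsion-free over $B/\frakq$. Then, for all $m\le n$, the maps $\varphi$ identify
$P_{m,n}(C)$ with $P_{m,n}(D)$ and $N_{m,n}(C)$ with $N_{m,n}(D)$.
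\end{lem}

\begin{proof}
We use induction on $n-m$. If $m=n$, then $P_{m,n}=H^0(\gr^m)$ and $N_{m,n}=0$,
so let $m<n$. Every filtered complex has a map
\[
d:P_{m,n-1}\to Q_{m+1,n},
\]
given by lifting an element to $H^0(C_m/C_n)$ and applying $\delta$. It is well-defined
because two lifts differ by an element coming from $H^0(C_{m+1}/C_n)$.
Its kernel is $P_{m,n}$ and its image is $N_{m,n}/N_{m+1,n}$.

By induction, $\varphi$ identifies the source and target of $d$ for $C$ with those for $D$.
The two maps $d$ agree after localizing at $\frakq$, and their common target is torsion-free.
They are therefore equal, and so have the same kernel and the same image.
\end{proof}

We use Gabber's local uniformization theorem in the following form
\cite[Exp.~VII, Th\'eor\`eme~1.1 and Exp.~II, Th\'eor\`eme~3.2.1]{ILO}.
\emph{If $X$ is an integral quasi-excellent scheme, then there is a proper surjection
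$Y_0\to X$, with $Y_0$ integral, such that $Y_0$ is covered by open subschemes that admit
$X$-morphisms to regular $X$-schemes of finite type.}

\begin{prp}\label{PR:generic}
Let $R$ be a normal quasi-excellent domain and let $\frakp\neq0$ be a prime ideal.
There is $g\in R\setminus\frakp$ with the following property.
If $B_0$ is a noetherian local ring, $R_g\to B_0$ is a regular homomorphism and
$\dim B_0/\frakp B_0\geq1$, then every line bundle on the punctured spectrum of $B_0$ is trivial.
\end{prp}

\begin{proof}
By \emph{shrinking} we mean inverting an element of $R\setminus\frakp$.
We shrink finitely many times in Steps 1 and 2, before $B_0$ enters,
and this determines $g$.

\smallskip
\emph{Step 1. A proper cover.}
Choose $Y_0\to\Spec R$ as in Gabber's theorem. Blowing up $\frakp\calO_{Y_0}$
preserves the stated properties, so we may assume that this ideal is invertible.
Let $Y_0'\subseteq Y_0\times_RY_0$ be the closed subscheme defined by the ideal of sections
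killed by a power of $\frakp$. Then $\frakp\calO_{Y_0'}$ is invertible as well.
The subscheme $Y'_0$ contains the diagonal and is stable under exchanging the factors.
Denote its two projections by $p_1,p_2$.

The equalizer of $p_1^*,p_2^*:\Gamma(Y_0,\calO)\to\Gamma(Y_0',\calO)$ is a finite torsion-free
$R$-algebra. Over the fraction field $K$ of $R$, the scheme $Y_0'$ is the whole fiber product,
so the equalizer becomes $K$ by faithfully flat descent. Since $R$ is normal, the equalizer is $R$.

Choose a finite field extension $k'/k(\frakp)$ such that the reduced irreducible components
of $Y_0\otimes_Rk'$ are geometrically integral. After shrinking, there is a finite free
$R$-algebra $R'$ with $R'\otimes_Rk(\frakp)=k'$; to construct it, write $k'$ as a tower of simple
extensions and lift the minimal polynomials. The scheme $Z=\Spec R'/\frakp R'$ is integral,
and since it is finite over $\Spec R/\frakp$, shrinking can remove any proper closed subset of it.
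Put $Y=Y_0\otimes_RR'$ and $Y'=Y_0'\otimes_RR'$. By flat base change,
\begin{equation}\label{EQ:equalizer}
S\to\Gamma(Y_S,\calO)\rightrightarrows\Gamma(Y'_S,\calO)
\quad\text{is an equalizer for every flat $R'$-algebra $S$.}
\end{equation}

Let $V\subseteq Y$ and $V'\subseteq Y'$ be the Cartier divisors defined by $\frakp$, and let
$W$ and $W'$ be the underlying reduced schemes. Let $W_j$, $j\in J$, be the reduced irreducible
components of $W$, and put $W_{jk}=p_1^{-1}W_j\cap p_2^{-1}W_k\subseteq Y'$.
All of these are proper $Z$-schemes. By quasi-excellence, generic flatness and
\cite[IV.9.7.7]{EGA}, we can shrink so that the components not dominating $Z$ disappear and:
\begin{enumerate}
\item[(a)] $Z$ is regular;
\item[(b)] the schemes $V$, $V'$, $W'$, $W_j$, $W_{jk}$ and the cokernel of the injection
$\calO_W\to\prod_j\calO_{W_j}$ are flat over $Z$;
\item[(c)] the fibers of each $W_j\to Z$ are geometrically integral.
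\end{enumerate}
We claim that, in addition,
\begin{enumerate}
\item[(d)] the graph on $J$ in which $j$ and $k$ are joined when $W_{jk}\neq\emptyset$ is connected.
\end{enumerate}
The diagonal maps $W_j\cap W_k$ into $W_{jk}$. A disconnection of the graph would therefore
give an idempotent function on $W$ which is nontrivial on the generic fiber over $Z$,
and whose two pullbacks to $W'$ agree. Let $S$ be the completed local ring of $R'$ at $\frakp R'$.
Idempotents on a proper $S$-scheme correspond bijectively to idempotents on its reduced
closed fiber. We would thus get a nontrivial idempotent in the equalizer
\eqref{EQ:equalizer}, which is impossible as $S$ is local.

\smallskip
\emph{Step 2. A filtered complex.}
Let $\calJ$ and $\calJ'$ be the ideals of $W$ and $W'$. Choose $c\geq1$ with
$\calJ^c\subseteq\frakp\calO_Y$ and $\calJ'^c\subseteq\frakp\calO_{Y'}$, and put
\[
\calF_{ac+i}=\frakp^a(\calJ^i+\frakp\calO_Y)\qquad(a\geq0,\ 0\le i<c).
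\]
This is a decreasing filtration of $\calO_Y$ with
\[
\calF_1=\calJ,\qquad \calJ\calF_n\subseteq\calF_{n+1},\qquad \calF_{n+c}=\frakp\calF_n.
\]
Define $\calF'_n\subseteq\calO_{Y'}$ in the same way. Both $p_1^*$ and $p_2^*$ take $\calF_n$ into $\calF'_n$.

Fix a finite affine open cover of $Y$, and a finite affine open cover of $Y'$
refining its two pullbacks, together with refinement maps.
Given a line bundle $\calM$ on $Y$ and an isomorphism $\theta:p_2^*\calM\to p_1^*\calM$,
form the shifted cone of \v{C}ech complexes
\[
C(\calM,\theta)=\operatorname{Cone}\bigl(p_1^*-\theta p_2^*:
\check{C}(Y,\calM)\to\check{C}(Y',p_1^*\calM)\bigr)[-1].
\]
Filter it by the subsheaves $\calF_n\calM$ and $\calF'_n\,p_1^*\calM$.
Its $H^0$ consists of the sections $\sigma$ of $\calM$ with $p_1^*\sigma=\theta p_2^*\sigma$;
we call such sections \emph{compatible}. The same definitions apply after any flat base change.

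Let $C=C(\calO_Y,\mathrm{id})$. Give $G=\bigoplus_a\frakp^aR'/\frakp^{a+1}R'$ the grading
in which the $a$-th summand has degree $ac$. The sheaf $\bigoplus_n\calF_n/\calF_{n+1}$ is finitely
generated over $G\otimes_{R'}\calO_Y$, and likewise on $Y'$. By the finiteness theorem
\cite[III.3.3.1]{EGA} and the long exact sequence of a cone, $H=\bigoplus_nH^1(\gr^nC)$ is a finitely
generated graded $G$-module. Multiplication by an element of $\frakp$ takes $N_{m,n}(C)$ into
$N_{m+c,n+c}(C)$, and $N_{m,n}(C)$ grows as $m$ decreases. Hence
\[
N^{(r)}=\bigoplus_{n\geq 0}N_{\max(n-r,0),\,n}(C)\qquad(r\geq0)
\]
is an ascending chain of graded $G$-submodules of $H$. It stabilizes because $G$ is noetherian.
Apply generic freeness \cite[IV.6.9.2]{EGA} to the finitely many modules $H/N^{(r)}$.
Each $Q_{m,n}(C)$ is a graded piece of one of them, so after a last shrinking,
\begin{enumerate}
\item[(e)] every $Q_{m,n}(C)$ is flat over $R'/\frakp R'$.
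\end{enumerate}

\smallskip
\emph{Step 3. Extending a line bundle to $Y$.}
Now let $B_0$ be as in the statement, and let $\calL_0$ be a line bundle on its punctured
spectrum $U_0$. Let $(B,\frakm)$ be the localization of $B_0\otimes_RR'$ at a maximal ideal.
Then $B$ is faithfully flat over $B_0$, and its punctured spectrum $U$ is the preimage of $U_0$.
It is enough to show that the pullback $\calL$ of $\calL_0$ to $U$ is trivial.
Indeed, $B_0$ is normal of dimension at least $2$, so $\Gamma(U_0,\calO)=B_0$. We would then have
$\Gamma(U_0,\calL_0)\otimes_{B_0}B\cong\Gamma(U,\calO)=B$, so that $\Gamma(U_0,\calL_0)$
is free of rank one.

Put $\frakq=\frakp B$ and $\bar B=B/\frakq$. Since $R'\to B$ is regular, (a) shows that $\bar B$ is a
regular local ring, and its dimension is positive. In particular, $\frakq$ is prime and belongs to $U$.
From now on, the schemes, ideals and complexes of Steps 1 and 2 are replaced by their base changes to $B$.

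Choose $t\in\frakm\setminus\frakq$. At any point of the closed fiber of $Y$, a local equation
for $V$, followed by $t$, is a regular sequence by (b). So $\calO_Y$ has depth at least $2$ along the
closed fiber, and the same holds for $\calO_{Y'}$. Sections of line bundles on open subsets of $Y$ or $Y'$
therefore extend uniquely across the closed fiber.

The pullback of $\calL$ to $Y_U$ extends to a line bundle locally on $Y$. To see this, let $X_1$ be one of the
regular $R$-schemes in Gabber's theorem. Then $X_1\otimes_RB_0$ is regular and noetherian,
so the pullback of $\calL_0$ to its open part over $U_0$ extends to all of it.
We can pull this extension back to the corresponding open subset of $Y$.
By the previous paragraph, the local extensions glue to a line bundle $\calM$ on $Y$, and the
canonical isomorphism over $U$ extends to an isomorphism $\theta:p_2^*\calM\to p_1^*\calM$ on $Y'$.
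Put $D=C(\calM,\theta)$.

\smallskip
\emph{Step 4. A compatible generator along $W$.}
Let $s$ be a generator of the stalk $\calL_\frakq$. It defines a compatible generator of $\calM$ over
$Y\otimes_BB_\frakq$. We claim that, after $s$ is multiplied by a unit of $B_\frakq$, its restriction to the
generic fiber of $W\to\Spec\bar B$ extends to a generator $e$ of $\calM|_W$ with
$p_1^*e=\theta p_2^*e$ on $W'$.

The bundle $\calM|_{W_j}$ is trivial on the generic fiber. By semicontinuity, both it and its inverse have
nonzero sections on every fiber, so by (c) it is trivial on every fiber. As $\bar B$ is reduced and local,
cohomology and base change \cite[\S5]{Mu} provides a generator $e_j$ of $\calM|_{W_j}$.
By (c) again, $s=\lambda_je_j$ on the generic fiber for some $\lambda_j\in k(\frakq)^\times$.

Suppose $j$ and $k$ are joined in the graph of (d). Then $W_{jk}$ is faithfully flat over $\bar B$,
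being the base change of a nonempty proper flat $Z$-scheme. On $W_{jk}$ we have
$p_1^*e_j=u\cdot\theta p_2^*e_k$ for a unit $u$, and compatibility of $s$ gives $u=\lambda_k/\lambda_j$
on the generic fiber. Write $\lambda_k/\lambda_j=a/b$ with $a,b\in\bar B$. By flatness, $a=ub$ on all of $W_{jk}$,
and by faithful flatness, $a\bar B=b\bar B$. Thus $\lambda_k/\lambda_j\in\bar B^\times$.
By (d), this holds for all $j,k\in J$. Rescaling $s$ and the $e_j$, we may assume that every $\lambda_j$ is $1$.

The family $(e_j)_j$ now comes from a section of $\calM|_W$ on the generic fiber.
Since the cokernel in (b) is flat over $\bar B$, it comes from a global section $e$ of $\calM|_W$.
This section is a generator because each $e_j$ is. The equality $p_1^*e=\theta p_2^*e$ holds on the generic fiber
of $W'$, hence on $W'$ by flatness. The claim is proved.

\smallskip
\emph{Step 5. Lifting the generator.}
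The sheaves $\calF_n/\calF_{n+1}$ and $\calF'_n/\calF'_{n+1}$ are modules over $\calO_W$ and $\calO_{W'}$,
respectively. Multiplication by $e$ and $p_1^*e$ therefore defines isomorphisms of complexes
$\varphi_n:\gr^nC\to\gr^nD$. Multiplication by $s$ and $p_1^*s$ defines a filtered isomorphism
$C_\frakq\to D_\frakq$ inducing their localizations. In view of (e), Lemma~\ref{LM:rigidity} applies.
As $1\in P_{0,n}(C)$ for all $n$, we get $e\in P_{0,n}(D)$ for all $n$.
This means that $\delta e\in H^1(D_1)$ lies in the image of $H^1(D_n)$ for every $n\geq1$.

By \cite[III.3.3.1]{EGA} once more, $\bigoplus_aH^1(D_{1+ac})$ is finitely generated over the Rees algebra
$\bigoplus_a\frakq^a$. So there is $a_0$ such that, for all $a\geq a_0$, the image of $H^1(D_{1+ac})$ in the
finite $B$-module $H^1(D_1)$ is contained in $\frakq^{a-a_0}H^1(D_1)$.
Krull's intersection theorem now gives $\delta e=0$.

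Consequently, $e$ lifts to a compatible section $\sigma$ of $\calM$. It vanishes nowhere on the closed fiber,
hence nowhere on $Y$, by properness. By \eqref{EQ:equalizer}, $H^0(D)=B\sigma$ is free of rank one.
On the other hand, applying \eqref{EQ:equalizer} to the affine open subsets of $U$ that trivialize $\calL$
shows that the sheaf associated with $H^0(D)$ restricts to $\calL$ on $U$. Thus $\calL$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:good}]
Let $X$ be normal and quasi-excellent. By noetherian induction, it suffices to show that every irreducible
closed subset $Z\subseteq X$ has a nonempty open subset whose points are all good,
except possibly for the generic one. If $Z$ is a component of $X$, take its regular locus.
Otherwise, the generic point of $Z$ is a nonzero prime $\frakp$ in an integral affine open subset $\Spec R$.
Take $g$ as in Proposition~\ref{PR:generic}. If $x\in Z\cap\Spec R_g$ is different from $\frakp$ and
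$\calO_{X,x}\to B_0$ is regular and local, then $\dim B_0/\frakp B_0\geq\dim\calO_{Z,x}\geq1$.
The proposition shows that $x$ is good.
\end{proof}

\section{Proof of Theorem~\ref{TH:main}}

Cohomology is \'etale from now on. At good points, the arguments of Grothendieck \cite{Gr} and of
Colliot-Th\'el\`ene and Sansuc \cite{CTS} for regular schemes remain valid.

\begin{lem}\label{LM:divisors}
Let $X$ be a normal noetherian scheme and let $j:U\to X$ be a dense open subscheme
whose complement consists of good points.
\begin{enumerate}
\item[(i)] $H^2(X,F)\to H^2(U,F)$ is injective for every flasque $X$-torus $F$, such as $\Gm$.
In particular, $\Br X\to\Br U$ is injective.
\item[(ii)] If $X$ is the spectrum of a semilocal ring, then $H^1(X,G)\to H^1(U,G)$ is injective
for every $X$-torus $G$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $B$ be a strict henselization of a local ring of $X$, and let $U_B\subseteq\Spec B$ be the preimage of $U$.
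We claim that a Weil divisor on $\Spec B$ which is Cartier on $U_B$ is principal. If not, let $y$ be a generic
point of its non-Cartier locus. Then $y$ has height at least $2$ and lies over a good point $x$, and
$\calO_{X,x}\to B_y$ is regular. The divisor is Cartier on the punctured spectrum of $B_y$, hence principal there,
and hence principal on $\Spec B_y$. This is a contradiction.

It follows that $\Pic U_B=0$, and that $\calO(U_B)^\times/B^\times$ is the free abelian group on the height one primes
outside $U_B$. So for any $X$-torus $F$, with cocharacter sheaf $F_*$, we have $R^1j_*F=0$ and an exact sequence
\[
0\to F\to j_*F\to\bigoplus_x i_{x*}i_x^*F_*\to0,
\]
where $i_x:\Spec k(x)\to X$ runs over the codimension one points outside $U$.
The vanishing of $R^1j_*F$ implies that $H^2(X,j_*F)\to H^2(U,F)$ is injective.
If $F$ is flasque, then $H^1(X,i_{x*}i_x^*F_*)\subseteq H^1(k(x),F_*)=0$, so $H^2(X,F)\to H^2(X,j_*F)$
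is injective too. Since $\Br X$ embeds in $H^2(X,\Gm)$, this proves (i).

For (ii), choose an exact sequence $1\to F\to P\to G\to1$ with $F$ flasque and $P$ quasi-trivial
\cite[\S1]{CTS}. As $X$ is semilocal, $H^1(X,P)=0$. Thus $H^1(X,G)$ embeds in $H^2(X,F)$, and (i) applies.
\end{proof}

To reach non-normal rings, we use a case of the Mayer--Vietoris sequence \cite{Ch1,KO}.

\begin{lem}\label{LM:conductor}
Let $T\subseteq\tilde T$ be a finite extension of semilocal rings, and let $I$ be an ideal of $\tilde T$
contained in $T$. Then $\Br T\to\Br\tilde T\times\Br(T/I)$ is injective.
\end{lem}

\begin{proof}
Let $[A]$ be in the kernel. We may assume that $A$ has constant degree $d$. Since the rings are semilocal,
there are isomorphisms $A\otimes\tilde T\cong\Mat_d(\tilde T)$ and $A\otimes T/I\cong\Mat_d(T/I)$.
Over $\tilde T/I$, they differ by conjugation by some element of $\mathrm{GL}_d(\tilde T/I)$.
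This element lifts to $\mathrm{GL}_d(\tilde T)$, again by semilocality, so we can make the two isomorphisms agree.
Now $T=\tilde T\times_{\tilde T/I}T/I$ and $A$ is flat over $T$, whence $A\cong\Mat_d(T)$.
\end{proof}

If $T$ is a localization of $R$ and $\Sigma\subseteq\Spec R$ is finite, we write $T_\Sigma$ for
$T_{\Sigma\cap\Spec T}$. The following is a more precise form of Theorem~\ref{TH:main}(i).

\begin{thm}\label{TH:semilocal}
Every quasi-excellent ring $R$ has a finite set of primes $\Sigma$ such that $\Br T\to\Br T_\Sigma$ is injective
for every semilocal localization $T$ of $R$. Moreover, Azumaya $T$-algebras that become isomorphic over
$T_\Sigma$ are isomorphic.
\end{thm}

\begin{proof}
The first assertion is preserved when $\Sigma$ is enlarged, so we always take $\Sigma$ to contain the minimal primes.
Algebras that become isomorphic over $T_\Sigma$ then have the same degree. The second assertion thus follows from the
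first, because Brauer equivalent Azumaya algebras of equal degree over a semilocal ring are isomorphic \cite{De}.

By noetherian induction, we may assume the first assertion for all proper quotients of $R$.
If $R$ is not reduced, the set chosen for $R_{\mathrm{red}}$ works. Indeed, $\Br T\to\Br T_{\mathrm{red}}$ is injective,
since a rank one idempotent lifts along a nilpotent ideal.

Suppose $R$ is reduced and nonzero. Its normalization $\tilde R$ is finite over $R$, so the conductor $I$ is nonzero.
Let $\tilde\Sigma$ consist of the minimal primes of $\tilde R$ and of its primes that are not good. This set is finite by
Theorem~\ref{TH:good}. Let $\Sigma$ be the union of its image in $\Spec R$ with a set $\Sigma'$ that works for $R/I$.

Let $\alpha\in\Br T$ vanish over $T_\Sigma$. Then it vanishes over $T_g$ for some $g\in T$ lying in no member of
$\Sigma\cap\Spec T$. Put $\tilde T=T\otimes_R\tilde R$. The open subset $\Spec\tilde T_g$ of $\Spec\tilde T$ is dense, and
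its complement consists of good points. So $\alpha$ vanishes over $\tilde T$ by Lemma~\ref{LM:divisors}.
Also, $g$ is invertible in $(T/IT)_{\Sigma'}$, so $\alpha$ vanishes over $T/IT$ by the choice of $\Sigma'$.
By Lemma~\ref{LM:conductor}, $\alpha=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:main}]
Take $\Sigma$ as in Theorem~\ref{TH:semilocal}, containing the minimal primes. If $R$ is normal, enlarge it to contain the
finitely many primes that are not good.

For (i), let $\Theta$ be the union of $\Sigma$ and the contractions of the maximal ideals of $S$.
Then $R\to S$ factors through $T=R_\Theta$, and $T_\Sigma=R_\Sigma$. Thus $[A\otimes_RT]=0$, and so $[A\otimes_RS]=0$.
For (ii), note that $[A]$ vanishes on an open neighborhood of $\Sigma$, and apply Lemma~\ref{LM:divisors}.
\end{proof}

\begin{example}\label{EX:non-normal}
Normality is needed in Theorem~\ref{TH:main}(ii). The following algebra comes from the boundary map of the
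Mayer--Vietoris sequence of \cite{Ch1,KO}.

Let $\Lambda=\mathbb{C}[x,y]/(y^2-x^3+x)$ and $\tilde R=\mathbb{C}[x,y,u]$. Let $\rho_0,\rho_1:\tilde R\to\Lambda$ be the
$\mathbb{C}[x,y]$-algebra maps sending $u$ to $0$ and to $1$, and let $R$ be their equalizer. Since $\tilde R=R+Ru$,
the domain $R$ is of finite type over $\mathbb{C}$. The Dedekind domain $\Lambda$ has an invertible module $L$ of
order $2$. As $L\oplus L\cong\Lambda^2$, it gives rise to a $\Lambda$-automorphism $\gamma$ of $\Mat_2(\Lambda)$ that is
not inner. Put
\[
A=\{a\in\Mat_2(\tilde R)\,:\,\rho_1(a)=\gamma(\rho_0(a))\}.
\]
By Milnor patching \cite[\S2]{Mi}, $A$ is an Azumaya $R$-algebra with $A\otimes_R\tilde R\cong\Mat_2(\tilde R)$ and
$A\otimes_R\Lambda\cong\Mat_2(\Lambda)$. Lemma~\ref{LM:conductor}, applied to the localizations of
$\ker\rho_0\cap\ker\rho_1$, shows that $A$ is split by every semilocal localization of $R$.
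Hence it is split by every semilocal $R$-algebra.

Suppose $A\cong\End_R(P)$ with $P$ projective. Since $\Pic\tilde R=0$, we have $P\otimes_R\tilde R\cong\tilde R^2$ as
$\Mat_2(\tilde R)$-modules. Reduce this isomorphism along $\rho_0$ and along $\rho_1$. We find that the two $A$-module
structures on $\Lambda^2$, given by $\rho_0$ and by $\gamma\rho_0$, are both isomorphic to $P\otimes_R\Lambda$.
As $\rho_0(A)=\Mat_2(\Lambda)$, this forces $\gamma$ to be inner. Therefore $[A]\neq0$.
\end{example}

\begin{example}\label{EX:non-excellent}
Quasi-excellence is needed as well. Let $E=\mathbb{R}[x,y,z]/(x^2+y^2+z^2)$, let $E_n$ be its $n$-fold tensor power over
$\mathbb{R}$, and let $E_\infty=\bigcup_nE_n$. Denote by $\frakm_i$ the ideal generated by the variables of the
$i$-th factor. Let $R$ be the localization of $E_\infty$ at the complement of $\bigcup_i\frakm_i$.
By Hochster's construction \cite[Proposition~1]{Ho}, $R$ is a noetherian domain whose maximal ideals are the $\frakm_iR$.
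Its local ring at $\frakm_iR$ is that of the vertex of a nondegenerate quadric cone of dimension $2$ over a field.
So $R$ is normal, of dimension $2$, and has excellent local rings.
Let $A=\mathbb{H}\otimes_{\mathbb{R}}R$, where $\mathbb{H}$ denotes Hamilton's quaternions.

Let $S$ be a semilocal $R$-algebra. Its maximal ideals contract into finitely many of the $\frakm_iR$.
For any other index $j$, the nonzero elements of the $j$-th copy of $E$ become invertible in $S$.
So $S$ is an algebra over the fraction field of $E$, and $[A\otimes_RS]=0$.

If $[A]$ were trivial, then $\mathbb{H}$ would be split by $E_n[g^{-1}]$ for some $n\geq 1$ and some
$g\notin\frakm_1\cup\dots\cup\frakm_n$. However, every prime of $E_n$ other than $\frakm_1,\dots,\frakm_n$ is good.
If it contains no $\frakm_i$, it is regular. If it contains exactly one $\frakm_i$, then the $i$-th projection to $\Spec E$
is smooth at it, and Proposition~\ref{PR:generic} applies with $\frakp$ the vertex.
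If it contains two of them, then the local rings $B$ in the definition of a good point are complete intersections of
dimension at least $4$, and these are parafactorial \cite[Exp.~XI, Th\'eor\`eme~3.13]{SGA2}.
By Lemma~\ref{LM:divisors}, $\mathbb{H}$ would be split by $E_n$. This is impossible, because there is an
$\mathbb{R}$-algebra homomorphism $E_n\to\mathbb{R}$.
\end{example}

\section{Proof of Theorem~\ref{TH:purity}}

We use two further theorems of Gabber, for $n$ invertible on the schemes involved. The higher direct images of
$\mu_n$ under an open immersion of quasi-excellent schemes are constructible \cite[Exp.~XIII]{ILO}.
On a regular local scheme of dimension $d$, the cohomology of $\mu_n$ with support in the closed point
vanishes in degrees below $2d$ \cite[Exp.~XVI]{ILO}.

\begin{lem}\label{LM:H3}
Let $X$ be a normal quasi-excellent scheme on which $n$ is invertible. Then $H^3_x(\Spec\calO_{X,x},\mu_n)=0$ for all but
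finitely many points $x$ of codimension at least $2$.
\end{lem}

\begin{proof}
The group vanishes if $x$ is regular. Let $i:Z\to X$ be an integral closed subscheme of the singular locus.
By noetherian induction, it suffices to prove the vanishing at the non-generic points of a dense open subset of $Z$.
The sheaves $\calH^q=R^qi^!\mu_n$ are constructible, and they vanish for $q\le1$ because $X$ is normal.
Choose a regular dense open subset of $Z$ on which $\calH^2$ and $\calH^3$ are locally constant.
If $x$ is a non-generic point of this subset, then $H^p_x(\Spec\calO_{Z,x},\calH^q)=0$ for $p\le1$ and $q\in\{2,3\}$,
again by normality. The lemma follows from the spectral sequence
\[
H^p_x(\Spec\calO_{Z,x},\calH^q)\Longrightarrow H^{p+q}_x(\Spec\calO_{X,x},\mu_n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:purity}]
Put $X=\Spec R$. Let $\Sigma$ contain the minimal primes, the set of Theorem~\ref{TH:main}, and the exceptional points of
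Lemma~\ref{LM:H3}. The first map is then injective, and classes in $\Br R$ have trivial residues.

Let $\alpha\in{}_n\Br R_\Sigma$ have trivial residues. It is the image of a class $\beta\in H^2(U,\mu_n)$ for some open
$U\supseteq\Sigma$. Choose such a pair with $U$ maximal. Suppose $U\neq X$, and let $x$ be a generic point of $X\setminus U$.
The obstruction to extending $\beta$ to an open set containing $U$ and $x$ lies in $H^3_x(\Spec\calO_{X,x},\mu_n)$.
If $x$ has codimension one, this group is $H^1(k(x),\mathbb{Z}/n)$, and the obstruction is the residue of $\alpha$, up to sign.
Otherwise, the group is zero by the choice of $\Sigma$. In both cases $\beta$ extends, contrary to the maximality of $U$.
So $U=X$, and $\alpha$ comes from an $n$-torsion class in $H^2(X,\Gm)$. Since $X$ is affine, this class lies in $\Br R$
by Gabber's theorem \cite{Ga}.
\end{proof}

\end{document}
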